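\documentclass[a4paper,aps,pre,twocolumn,showkeys]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal shift of bifurcation diagrams in composed quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic change of the parameter of the quadratic map produces shifted copies of its bifurcation diagram. We determine how far these copies can be moved. No periodic protocol of amplitude $\varepsilon$ displaces the end of a period doubling cascade by more than $C\varepsilon^{\gamma}$, where $\gamma$ is a universal exponent with $0.70<\gamma<0.73$. A Thue--Morse protocol attains this order and keeps a stable periodic orbit at every parameter along the extended cascade. The enlargement per unit amplitude is therefore unbounded. We also prove that protocols of period $k$ split an orbit of period $p$ into $\gcd(p,k)$ copies whose bifurcation points can be placed independently, and we give a criterion, valid for all periods, for a period doubling to become a saddle-node bifurcation.
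\end{abstract}
\keywords{Quadratic map, periodic forcing, bifurcation, renormalization.}
\maketitle

{\bf
A weak modulation of a parameter can keep regular motion alive where the unmodulated system has lost it. With the short protocols studied so far, the copies of a bifurcation point move in proportion to the amplitude of the modulation, as they would under a constant change of the parameter. This work proves that long protocols do much better. Each time a suitable protocol is followed by its own negative, the displacement of the end of the cascade is multiplied by about $1.8$ at the same amplitude. Repeating the operation as often as the amplitude allows gives a power law whose exponent no other periodic protocol can improve.
}

\section{Introduction}
\label{intro}

Periodic modulation of a parameter is among the simplest ways to control a nonlinear system, since it needs no measurement of the state. For the quadratic map (QM), da Silva, Manchein and Beims \cite{silva} reported that a protocol of period $k$ turns an orbit of period $p$ (per-$p$) into $k$ attractors with $k$ shifted bifurcation diagrams when $k$ divides $p$, and that this enlarges the stable domain. They traced the effect to the prohibition of period doubling bifurcations (PDBs). Their derivation covers the lowest periods for $k=2$, and the general rule rests on simulations. Similar rules were reported for the H\'enon map \cite{manchein}. Neither work determines the best protocol or the largest possible shift.

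Forcing has also been studied near individual bifurcations and near their accumulation. Bryant and Wiesenfeld \cite{bryant} obtained the scaling law for the suppression of a generic PDB by a near-resonant signal. Heuristic and numerical renormalization studies found nontrivial scaling at the accumulation point for harmonic forcing \cite{arneodo,kp,ivankov}, for a self-similar signal \cite{fractal} and for random noise \cite{noise}. Weak random noise was treated rigorously by D\'iaz-Espinosa and de la Llave \cite{diaz}.

Our main result (Result 3) solves the optimization over all periodic protocols, up to constant factors and for every cascade of the QM. It gives the optimal exponent and an explicit protocol, and shows that the enlarged stable interval has no gaps. Results 1 and 2 prove the rules of Ref.~\cite{silva} for all periods and correct two of them. No simulations are used. Result 3 relies on the published theory of Feigenbaum universality, part of which is computer assisted.

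Section~\ref{inter} describes the response of a periodic orbit to a protocol. Section~\ref{QM} applies it to duplication and to arbitrary $k$, and then treats the long protocols. Section~\ref{conclusions} collects the conclusions and their limits.

\section{Response of the intermediate dynamics}
\label{inter}

Write $f_a(x)=a-x^2$. The modified quadratic map (MQM) is
\begin{equation}
x_{n+1}=a-x_n^2+F_n,\qquad F_{n+k}=F_n,
\end{equation}
with amplitude $\varepsilon=\max|F_n|$ and Fourier expansion $F_n=\sum_{\zeta^k=1}\hat F(\zeta)\zeta^n$. The composed map consists of $k$ consecutive steps. ``Stable'' always means asymptotically stable.

Let $\xi_i$ be an orbit of least period $p$ of $f=f_{a_*}$. Put $u_i=-2\xi_i$ and assume that the multiplier $\mu=u_0\cdots u_{p-1}$ satisfies $0<|\mu|\le1$. Then $|a_*|\le2$ and $|\xi_i|\le 2$. Set
\[
d=\gcd(p,k),\qquad L=pk/d .
\]
We call {\it copy $j$} the motion of the MQM near $x_{j+i}=\xi_i$. Replacing $j$ by $j+p$ changes nothing, and replacing it by $j+k$ is a time translation of the MQM. Hence there are $d$ copies, labelled by $j$ modulo $d$.

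Define weights by
\begin{equation}
W_{i+1}=W_i/u_i+2\chi/u_i^2 .
\label{W}
\end{equation}
Two choices are needed. For $\chi=1$ we assume $\mu\ne1$ and take the unique $p$-periodic solution. For $\chi=0$ we assume $\mu^{L/p}=1$ and take $W_0=1$, so that $W_{i+p}=\mu W_i$.

To first order, $y_i=x_{j+i}-\xi_i$ obeys $y_{i+1}=u_iy_i+b_i$ with $b_i=a-a_*+F_{j+i}$. Therefore
\[
W_{i+1}y_{i+1}-W_iy_i=2\chi y_i/u_i+W_{i+1}b_i .
\]
Summing over $i$ gives the meaning of
\begin{equation}
S_j=\sum_{i=0}^{L-1}W_{i+1}b_i .
\label{S}
\end{equation}
For $\chi=0$ it is the displacement $y_L-y_0$. For $\chi=1$ and a periodic orbit it is $-2\sum y_i/u_i$, the change in the logarithm of the absolute value of the multiplier.

Call $\zeta$ {\it resonant} if $\zeta^iW_i$ has period $p$. This means $\zeta^p=1$ for $\chi=1$ and $\zeta^p=\mu$ for $\chi=0$. With $\hat W(\zeta)=\sum_{i=1}^{p}W_i\zeta^{i-1}$, a geometric sum gives
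\begin{equation}
\sum_{i=0}^{L-1}W_{i+1}F_{j+i}
=\frac Lp\sum_{\zeta\ {\rm resonant}}\hat F(\zeta)\hat W(\zeta)\zeta^j .
\label{fourier}
\end{equation}

{\it Lemma. For every resonant $\zeta$, $\hat W(\zeta)\ne0$.}

For $\zeta=1$ this is the known transversality of the quadratic family. We adapt the transfer operator proof of that fact \cite{tsujii,levin}. The analogue for superstable orbits is the spectral statement in Ref.~\cite{lsvs}.

Let $\mathcal L\phi(z)=\sum_{f(w)=z}\phi(w)/f'(w)^2$, where the sum runs over complex preimages. For $\xi\ne0$, partial fractions give
\[
\mathcal L\frac1{z-\xi}=\frac1{f'(\xi)}\left[\frac1{z-f(\xi)}-\frac1{z-a_*}\right].
\]
Apply this identity and its derivative in $\xi$ to
\[
\phi(z)=\sum_{i=0}^{p-1}\zeta^i\left[\frac{\chi}{(z-\xi_i)^2}+\frac{W_i}{z-\xi_i}\right].
\]
By Eq.~(\ref{W}), $\mathcal L\phi=\zeta^{-1}\phi-\hat W(\zeta)/(z-a_*)$. Suppose that $\hat W(\zeta)=0$, so that $|\mathcal L\phi|=|\phi|$.

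The preimage of $D=\{|z|<3\}$ lies in $D'=\{|z|<\sqrt5\}$. Let $\Delta_r$ be the union of the discs of radius $r|u_0\cdots u_{i-1}|$ about $\xi_i$, $0\le i<p$. Since $|\mu|\le1$, we have $f(\Delta_{r'})\subset\Delta_r$ for some $r'=r-O(r^2)$. A change of variables in the area integral yields
\[
\int_{D\setminus\Delta_r}|\phi|=\int_{D\setminus\Delta_r}|\mathcal L\phi|\le\int_{D'\setminus\Delta_{r'}}|\phi| .
\]
Thus $\int_{D\setminus D'}|\phi|\le\int_{\Delta_r\setminus\Delta_{r'}}|\phi|=O(r)$. Letting $r\to0$ forces $\phi\equiv0$. This is impossible because $\phi$ has poles, and the Lemma follows.

\section{Composed quadratic maps}
\label{QM}

\subsection{Duplication ($k=2$) and other even $k$}

We begin with a PDB of the QM, $\mu=-1$, and assume that $L/p$ is even. For $k=2$ this says that $p$ is odd. The map $f_a^L$ then has a pitchfork bifurcation at $(\xi_0,a_*)$, with coefficients
\[
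B=\frac{d}{da}\,\mu(a)^{L/p},\qquad \Gamma=-\tfrac16(f^L)'''(\xi_0).
\]
The Lemma with $\chi=1$ and $\zeta=1$ gives $B\ne0$. Since $(f^L)''(\xi_0)=0$ and the Schwarzian derivative is negative, $\Gamma>0$. Fix the shape $F/\varepsilon$ of the protocol, and let $\varepsilon\ell_j$ be the sum (\ref{fourier}) with $\chi=0$.

{\it Result 1. Let $\ell_j\ne0$. For small $\varepsilon>0$ the $L$-step map of copy $j$ has exactly one bifurcation of fixed points in a fixed neighbourhood of $(\xi_0,a_*)$. It is a nondegenerate saddle-node bifurcation, located at
\begin{equation}
a=a_*+\frac3B\left(\frac{\Gamma\ell_j^2}{4}\right)^{1/3}\varepsilon^{2/3}+O(\varepsilon).
\label{cusp}
\end{equation}
Some $\ell_j$ is nonzero if and only if $\hat F(\zeta)\ne0$ for some $\zeta$ with $\zeta^d=-1$.}

To prove this, note that $k/d$ is even and $p/d$ is odd. The conditions $\zeta^k=1$ and $\zeta^p=-1$ together are then equivalent to $\zeta^d=-1$. The last assertion follows from Eq.~(\ref{fourier}) and the Lemma.

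Now put $s=a-a_*$ and $y=x-\xi_0(a)$, where $\xi_0(a)$ continues the unforced orbit. The displacement after $L$ steps is
\[
\Theta=\ell_j\varepsilon+Bsy-\Gamma y^3+O(y^4,sy^2,s^2y,\varepsilon y,\varepsilon s,\varepsilon^2).
\]
By the implicit function theorem, $\partial_y\Theta=0$ has the unique local solution $s=3\Gamma y^2/B+O(y^3,\varepsilon)$. After substitution, $\Theta=0$ has the unique local solution $\varepsilon=-2\Gamma y^3/\ell_j+O(y^4)$, which is analytic and strictly monotone in $y$. This gives uniqueness and Eq.~(\ref{cusp}). At that point $\partial_y^2\Theta=-6\Gamma y+O(y^2)$ and $\partial_s\Theta=By+O(y^2)$ are nonzero, which is nondegeneracy.

In particular, a weak protocol $\varepsilon(-1)^n$ prohibits the PDB of any given orbit of odd period. The exponent $2/3$ is the generic one for a broken pitchfork (compare Ref.~\cite{bryant}), and the Lemma shows that no orbit of the QM is exceptional. For $p=1$ we have $B=\Gamma=|\ell_0|=2$, so $a\approx3/4+(27\varepsilon^2/4)^{1/3}$. At $\varepsilon=0.007$ this is $0.819$, close to the value $0.820$ of Ref.~\cite{silva}.

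\subsection{Multiplication (arbitrary $k$)}

The remaining cases are $0<|\mu|<1$, $\mu=1$, and $\mu=-1$ with $L/p$ odd. We use $\chi=0$ if $\mu=1$ and $\chi=1$ otherwise.

{\it Result 2. For small $\varepsilon$ there is a unique parameter $a^{(j)}$ near $a_*$ at which copy $j$ has an $L$-periodic orbit with multiplier $\mu^{L/p}$. It is analytic in $F$, and
\begin{equation}
a^{(j)}=a_*-\sum_{\zeta^d=1}\frac{\hat W(\zeta)}{\hat W(1)}\hat F(\zeta)\zeta^j+O(\varepsilon^2).
\label{shift}
\end{equation}
Any $d$ numbers close enough to $a_*$ are the values $a^{(0)},\dots,a^{(d-1)}$ of a unique small protocol of period $d$.}

If $\mu\ne1$, the orbit continues analytically, and the condition on its multiplier has differential $S_j$. If $\mu=1$, then $(f^p)''(\xi_0)\ne0$, because each cycle of attracting petals must attract the single critical point \cite{milnor}. We can then solve for the point at which the $L$-step map has derivative $1$. The condition that this point be fixed again has differential $S_j$.

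In both cases the coefficient of $a-a_*$ is $(L/p)\hat W(1)\ne0$. The implicit function theorem and Eq.~(\ref{fourier}) give Eq.~(\ref{shift}). On protocols of period $d$, the linear part of Eq.~(\ref{shift}) has the eigenvalues $-\hat W(\zeta)/\hat W(1)$. None vanishes, so the inverse function theorem completes the proof.

For $|\mu|<1$, $a$ near $a_*$ and small $\varepsilon$, the $d$ copies are the only attracting cycles of the composed map. Indeed, each attracting cycle attracts a critical orbit \cite{milnor}. These are the $k$ orbits started from $x=0$ at times $0,\dots,k-1$, and by continuity each converges to a copy.

When $k$ divides $p$, this proves the rule of Ref.~\cite{silva}, with the addition that the $k$ bifurcation points can be placed independently. Two other rules of Refs.~\cite{silva,manchein} need correction. First, divisibility is not necessary for splitting. For example, $p=6$ and $k=4$ give two copies of period $12$, which a generic protocol separates. Second, the sign of $F_n$ need not alternate. The $a^{(j)}$ fail to coincide at first order exactly when $\hat F(\zeta)\ne0$ for some $\zeta\ne1$ with $\zeta^d=1$. If $k$ divides $p$, every nonconstant protocol has this property.

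\subsection{Repeated duplication ($k=q\,2^m$)}

The shifts (\ref{shift}) are of order $\varepsilon$. To do better we let the protocol become longer as $\varepsilon$ decreases.

Consider any cascade of the QM, with superstable orbits of periods $N_n=q2^n$ at parameters $a_0<a_1<\dots\to a_\infty$. The {\it itinerary} of an orbit is its sequence of signs. We call $a\in[0,2]$ an {\it end point} for the protocol $F$ if the orbit of the MQM started from $x=0$ at some time has the itinerary of the critical orbit of $f_{a_\infty}$. This is where a copy of the cascade ends. For $F=0$ the only end point is $a_\infty$ \cite{lyubich}.

Define
\begin{equation}
D_i=(f_{a_\infty}^i)'(a_\infty),\qquad\sigma_i=\operatorname{sign}D_i .
\end{equation}
For the main cascade ($q=1$, $a_0=0$) these signs are known to form the Thue--Morse sequence $+--+-++-\cdots$. Let $\delta=4.6692\ldots$ be Feigenbaum's constant. Below we define a second universal constant $\kappa$ and show that $8.3<\kappa<8.8$. Hence
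\begin{equation}
\gamma=\frac{\ln\delta}{\ln\kappa}\in(0.70,\,0.73).
\end{equation}

{\it Result 3. For each cascade there are positive constants $c$, $C$, $\eta_0$ and $m_0$ with the following properties.

(i) For every periodic protocol of amplitude $\varepsilon$, whatever its period, every end point satisfies $|a-a_\infty|\le C\varepsilon^\gamma$.

(ii) Let $m\ge m_0$ and $0<\varepsilon\le\eta_0\kappa^{-m}$. The protocol $F_n=\varepsilon\sigma_{n\bmod N_m}$ has zero mean, and it has end points $a^\pm$ with
\begin{equation}
c\,\varepsilon(\kappa/\delta)^m\le\pm(a^\pm-a_\infty)\le C\varepsilon(\kappa/\delta)^m .
\label{main}
\end{equation}

(iii) With this protocol the MQM has a stable periodic orbit for every $a\in[a_0,a^+)$.}

For small $\varepsilon$, take the largest $m$ allowed in (ii). Then $\varepsilon\kappa^m>\eta_0/\kappa$ and $\delta^{-m}\ge(\varepsilon/\eta_0)^\gamma$, so
\begin{equation}
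a^+-a_\infty\ge{\rm const}\cdot\varepsilon^\gamma .
\end{equation}
Thus the order in (i) is attained.

The rest of this section proves Result 3. The constants $C$ and $\theta\in(0,1)$ may change from line to line, but they never depend on the protocol or on $m$.

\subsubsection{Known facts}

Let $\Omega=\{z:|z^2-1|<5/2\}$. Let $\mathcal B$ be the space of bounded even analytic functions on $\Omega$ that are real on the real axis, with the supremum norm. The doubling operator is $RG(x)=G(G(\lambda_Gx))/\lambda_G$, with $\lambda_G=G(G(0))$. Its range lies in the hyperplane $G(0)=1$, where it is usually defined. Put $s_n=f_a^{N_n}(0)$ and
\[
G_{n,a}(x)=f_a^{N_n}(s_nx)/s_n .
\]
We use Feigenbaum universality in the following form \cite{lanford,ew,ce,lyubich}.

(U1) $R$ has a fixed point $g(x)=H(x^2)$, analytic beyond $\overline\Omega$, with $H'<0$ on $[0,1]$. Here $\lambda=g(1)=-1/\alpha$ and $\alpha=2.5029\ldots$. The maps $\psi_0(z)=\lambda z$ and $\psi_1(z)=g(\lambda z)$ send $\Omega$ into a compact subset of $\Omega$. The series
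\[
H(t)=1-1.5276t+0.1048t^2+0.0267t^3-\cdots
\]
is known with rigorous error bounds \cite{lanford,burbanks}. We need only that, on $[0,\lambda^2]$,
\begin{equation}
\tfrac34\le H\le1,\quad1.49\le-H'\le1.53,\quad0\le H''\le\tfrac14 .
\label{H}
\end{equation}

(U2) The fixed point is hyperbolic, with the single expanding eigenvalue $\delta$. Its local stable manifold is a smooth hypersurface $\Psi=0$, with $\Phi=D\Psi(g)\ne0$. It consists of the maps near $g$ that have the critical itinerary of $g$.

(U3) The maps $G_{n,a_\infty}$ converge exponentially to $g$, and $a_\infty-a_n$ is comparable to $\delta^{-n}$. For a small $\rho>0$, the curves $\nu\mapsto G_{n,a_\infty+\nu\delta^{-n}}$, $|\nu|\le\rho$, converge in $C^1$ to a regular parametrization $g_\nu$ of the local unstable manifold. This expresses the transversality of the quadratic family to the stable manifold.

We choose the sign of $\Psi$ so that $A_1=\Phi(\partial_\nu g_\nu|_{\nu=0})>0$.

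\subsubsection{The constant $\kappa$}

Perturbing the first or the second map in $g(g(\lambda x))/\lambda$ by a function $v$ has the linear effect
\[
K_0v=\lambda^{-1}(g'\circ\psi_1)(v\circ\psi_0),\qquad K_1v=\lambda^{-1}v\circ\psi_1 .
\]
On $[-1,1]$ the coefficient of $K_0$ is positive and that of $K_1$ is negative. Repeating a perturbation gives $K=K_0+K_1$. Following it by its negative gives the positive operator $P=K_0-K_1$, which belongs to the family of operators used in Ref.~\cite{diaz}.

Write $v(x)=-H'(t)w(t)$ with $t=x^2$, and set $b(t)=H(\lambda^2t)^2$ and $\beta=-1/b'$. Differentiating the fixed point equation $\lambda H=H\circ b$ shows that, in terms of $w$,
\begin{equation}
\begin{aligned}
Pw&=\alpha^2w(\lambda^2t)+\beta\,w(b),\\
Kw&=\alpha^2w(\lambda^2t)-\beta\,w(b).
\end{aligned}
\label{PK}
\end{equation}
With $H$ and its derivatives evaluated at $\lambda^2t$,
\[
\beta=\frac{\alpha^2}{2H|H'|},\qquad\beta'=\frac1{2H^2}+\frac{H''}{2HH'^2}.
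\]
Equation (\ref{H}) therefore gives $\beta(0)<2.11$ and, on $[0,1]$,
\begin{equation}
2.04\le\beta\le3,\quad\tfrac12\le\beta'\le1,\quad\lambda^2<b\le1 .
\label{beta}
\end{equation}
Both $\lambda^2t$ and $b$ are contractions of $[0,1]$, so the Ruelle--Perron--Frobenius theorem applies \cite{ruelle}. It gives an eigenvalue $\kappa>0$ of $P$ with a positive eigenfunction $w_*$, such that $\kappa^{-r}P^rw$ converges uniformly to a multiple of $w_*$ for each continuous $w$. The multiple is positive if $w>0$. This defines $\kappa$. Put $h(x)=-H'(x^2)w_*(x^2)$.

We need these properties in $\mathcal B$. A product $K_{i_1}\cdots K_{i_r}$ has the form $v\mapsto Y\cdot(v\circ\psi)$. Here $Y(z)$ is a product of $r$ coefficients, evaluated at successive images of $z$ under $\psi_0$ and $\psi_1$. By the Schwarz--Pick lemma, the $l$th images of $z$ and of $0$ are within $C\theta^l$ of each other. The images of $0$ lie in $[-1,1]$, where the coefficients do not vanish. Hence $\|Y\|\le C|Y(0)|$, and
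\begin{equation}
\sum_{i_1,\dots,i_r}\|K_{i_1}\cdots K_{i_r}\|\le C\,(P^r1)(0)\le C\kappa^r .
\label{words}
\end{equation}
By Vitali's theorem, $\kappa^{-r}P^rv$ converges locally uniformly in $\Omega$ for each $v\in\mathcal B$. One more application of $P$ turns this into convergence in norm. In particular $h\in\mathcal B$.

Evaluating $Pw_*=\kappa w_*$ at a minimum of $w_*$ gives $\kappa\ge\alpha^2+2.04>8.3$. Differentiating the same equation gives
\[
\kappa w_*'=w_*'(\lambda^2t)-w_*'(b)+\beta'w_*(b).
\]
Normalize $\min w_*=1$ and put $M=\max|w_*'|$. Then $\kappa M\le2M+(1+M)$, so
\begin{equation}
|w_*'|\le\tfrac15,\qquad1\le w_*\le\tfrac65 .
\label{wstar}
\end{equation}
Evaluation at $t=0$ now gives $\kappa\le\alpha^2+\frac65\beta(0)<8.8$.

\subsubsection{The direction $h$ moves the end of the cascade}

A large response would not move the end point at first order if it were tangent to the stable manifold. We show that
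\begin{equation}
\Phi(h)\ne0 .
\label{trans}
\end{equation}
We use the cone of positive nonincreasing functions, an idea taken from Eckmann and Epstein \cite{ee}. By Eq.~(\ref{PK}),
\[
(Kw)'=w'(\lambda^2t)+w'(b)-\beta'w(b).
\]
Equations (\ref{beta}) and (\ref{wstar}) give $(Kw_*)'\le\frac25-\frac12<0$ and $Kw_*\ge\alpha^2-\frac{18}5>0$. Thus $Kw_*$ lies in the cone. If $w$ lies in the cone, then $(Kw)'\le0$. Since $b>\lambda^2t$, also $Kw(t)\ge(\alpha^2-3)w(\lambda^2t)$. The cone is therefore invariant, and $(K^rh)(0)$ grows at least like $3^r$.

On the other hand, let $T=DR(g)$, and let $\tau=xg'-g$ be the generator of rescalings. Then $Tv=Kv+\Lambda(v)\tau$, where the bounded functional $\Lambda$ comes from the variation of $\lambda_G$. Also $K\tau=\tau$, because every rescaling of $g$ solves the fixed point equation with the same $\lambda$. By induction,
\[
K^rh=T^rh-\tau\sum_{l<r}\Lambda(T^lh).
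\]
If $\Phi(h)=0$, then $T^lh$ is bounded by (U2), and $\|K^rh\|=O(r)$. This contradiction proves Eq.~(\ref{trans}).

\subsubsection{Long blocks of the MQM}

Take any protocol and a large integer $m$. Put
\[
a=a_\infty+\nu\delta^{-m},\quad|\nu|\le\rho,\qquad\eta=\varepsilon\kappa^m .
\]
The $j$th {\it block of level $n$} is the composition of the $N_n$ steps that begin at time $jN_n$, rescaled by the unforced factor $s_n$. Write it as $G_{n,a}+E_{n,j}$. At $a=a_\infty$, the part of $E_{n,j}$ linear in $F$ is
\begin{gather*}
Z_{n,j}=\sum_{i=0}^{N_n-1}F_{jN_n+i}V_{n,i},\\
V_{n,i}(x)=s_n^{-1}(f_{a_\infty}^{N_n-1-i})'\big(f_{a_\infty}^{i+1}(s_nx)\big).
\end{gather*}
We claim that, if $\eta$ is below a fixed constant,
\begin{equation}
\begin{gathered}
\|E_{m,j}\|+\|Z_{m,j}\|\le C\eta,\\
\|E_{m,j}-Z_{m,j}\|\le C\eta(|\nu|+\eta).
\end{gathered}
\label{blocks}
\end{equation}

Fix a large $n_0$, and regard $E_n$ and $Z_n$ as bounded sequences in $\mathcal B$. A block of level $n+1$ is the composition of two blocks of level $n$, rescaled by $\lambda_n=G_{n,a}(1)$. By the compact inclusions in (U1), this operation is smooth near $g$. By (U3), $\|G_{n,a}-G_{n,a_\infty}\|\le C|\nu|\delta^{n-m}$ for $n_0\le n\le m$. So, as long as $E_n$ is small,
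\begin{equation}
\|E_{n+1}-\mathcal K_nE_n\|\le C(|\nu|\delta^{n-m}+\|E_n\|)\|E_n\| .
\label{rec}
\end{equation}
Here $(\mathcal K_nE)_j=K_{0,n}E_{2j}+K_{1,n}E_{2j+1}$, and $K_{i,n}$ is $K_i$ with $g$ and $\lambda$ replaced by $G_{n,a_\infty}$ and $G_{n,a_\infty}(1)$. Moreover $Z_{n+1}=\mathcal K_nZ_n$.

The limit $\mathcal K$ of these operators satisfies $\|\mathcal K_n-\mathcal K\|\le C\theta^n$. By Eq.~(\ref{words}), $\|E\|_*=\sup_{r\ge0}\kappa^{-r}\|\mathcal K^rE\|$ is an equivalent norm, and $\|\mathcal K_n\|_*\le\kappa(1+C\theta^n)$. A product of $r$ consecutive $\mathcal K_n$ thus has norm at most $C\kappa^r$, which bounds $Z_m$.

For $e_n=\|E_n\|_*$ we have $e_{n_0}\le C\varepsilon$ and
\[
e_{n+1}\le\kappa e_n\left[1+C(\theta^n+\delta^{n-m}+e_n)\right].
\]
If $e_l\le C_1\varepsilon\kappa^l$ for all $l\le n$, the product of the brackets is at most $\exp(C+CC_1\eta)$. Choosing $C_1$ large and then $\eta$ small closes the induction, and bounds $E_m$.

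Finally, $\|E_{n_0}-Z_{n_0}\|\le C\varepsilon(\varepsilon+|\nu|\delta^{-m})$. Propagating this error and those of Eq.~(\ref{rec}) gives
\[
\|E_m-Z_m\|\le C\sum_{n=n_0}^{m}\kappa^{m-n}(|\nu|\delta^{n-m}+\varepsilon\kappa^n)\,\varepsilon\kappa^n .
\]
Both sums are geometric, and Eq.~(\ref{blocks}) follows.

\subsubsection{The shifted end points}

At $a_\infty$ the first $N_n-1$ images of $[-|s_n|,|s_n|]$ avoid $0$, so $V_{n,i}$ has no zero on $[-1,1]$. Its sign is $\sigma_i$, because
\[
V_{n,i}(0)=\frac{D_{N_n-1}}{s_nD_i},\qquad G_{n,a_\infty}''(0)=-2s_nD_{N_n-1}<0 .
\]
For $i<N_n$ we have $V_{n+1,i}=K_{0,n}V_{n,i}$ and $V_{n+1,N_n+i}=K_{1,n}V_{n,i}$. Hence $\sigma_{N_n+i}=-\sigma_i$. The protocol in (ii) therefore changes sign after half a period, and it has zero mean.

The functions $v_n=\sum_i\sigma_iV_{n,i}$ are positive on $[-1,1]$ and obey $v_{n+1}=P_nv_n$, where $P_n=K_{0,n}-K_{1,n}$. Since $\|P_n-P\|\le C\theta^n$ and $\|v_n\|\le C\kappa^n$,
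\[
\kappa^{-m}v_m=\kappa^{-m}P^{m-n}v_n+O(\theta^n)
\]
uniformly in $m\ge n$. It follows that $\kappa^{-m}v_m\to Ah$ in $\mathcal B$ for some constant $A$. On $[-1,1]$ the operator $P_n$ is positive and $P_nh\ge\kappa(1-C\theta^n)h$, so $A>0$.

Consider the two blocks of length $N_m$ that start at times $0$ and $N_m/2$. They see the protocols $F$ and $-F$, so their linear parts are $\varepsilon v_m$ and $-\varepsilon v_m$. Put $A_2=A|\Phi(h)|$, which is positive by Eq.~(\ref{trans}). Since $\Psi(G_{m,a_\infty})=0$, (U3) and Eq.~(\ref{blocks}) show that the two blocks can be labelled $G^\pm$ so that
\begin{equation}
\Psi(G^\pm)=\nu(A_1+o_1)\mp\eta(A_2+o_2).
\label{psi}
\end{equation}
The errors $o_1,o_2$ tend uniformly to zero as $\rho,\eta\to0$ and $m\to\infty$. Choose $\rho$, $\eta_0$ and $m_0$ so that $|o_i|\le A_i/2$ and $3A_2\eta_0/A_1<\rho$.

Then $\Psi(G^+)$ is negative from $\nu=-\rho$ up to a first zero $\nu^+$, and $\Psi(G^-)$ has a zero $\nu^-$. They satisfy
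\[
\frac{A_2\eta}{3A_1}\le\pm\nu^\pm\le\frac{3A_2\eta}{A_1}.
\]
The parameters $a^\pm=a_\infty+\nu^\pm\delta^{-m}$ obey Eq.~(\ref{main}).

By (U2), at $a^\pm$ the critical orbit of $G^\pm$ has the required signs. It remains to check the intermediate states. A rescaled state $y$ of level $n+1$ gives two states of level $n$. The first is $\lambda_ny$, with $\lambda_n<0$. The second is close to $g(\lambda y)$, so it is positive, and it is at most $1+C\eta$. By descending induction, the states of level $n_0$ have the unforced signs and modulus at most $1+C\eta$. The remaining states lie close to the first $N_{n_0}-1$ images of $[-|s_{n_0}|,|s_{n_0}|]$ under $f_{a_\infty}$, which avoid $0$. Thus $a^\pm$ are end points, and (ii) is proved.

\subsubsection{Absence of gaps}

We first note that a stable cycle of an analytic map $G$ survives forcing of any period. Some iterate $Q=G^r$ maps a small closed interval into its interior, with $Q'>0$ or $|Q'|<1$ there. The same holds for every composition of $r$ maps close to $G$. For a periodic sequence of such analytic maps, the composition over a common period maps the interval into its interior and is increasing or contracting. It therefore has a stable fixed point. The closeness required is uniform over compact sets of maps $G$ with stable cycles.

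Next, $f_a$ has a stable cycle for $a_0\le a<a_\infty$, and so does $g_\nu$ for $-\rho\le\nu<0$. For $a\in[a_l,a_{l+1}]$, the map $Q=f_a^{N_l}$ sends the interval between $0$ and $Q(0)$ monotonically into itself \cite{ce}. For $a=a_\infty+\nu\delta^{-n}$ with fixed $\nu<0$, (U3) shows that $l-n$ is bounded, and it is nonnegative if $\rho$ is small. Passing to a subsequence, some iterate $Q$ of $g_\nu$ has the same property. In both cases either $0$ is periodic, or $Q^2$ maps that interval increasingly into its interior. Each alternative gives a stable cycle.

Under $R$, a map close enough to $g$ with $\Psi<0$ follows the branch $\nu<0$ of the unstable manifold. It passes as near as we wish to a fixed compact arc of that branch, so it too has a stable cycle. We fix such a neighbourhood of $g$ before the choice of $\rho$, $\eta_0$ and $m_0$ in Eq.~(\ref{psi}), and require it to contain $G^+$.

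Now divide $[a_0,a^+)$ into three parts, using a large fixed $n_1$.

(a) On $[a_\infty-\rho\delta^{-m},a^+)$ we have $\Psi(G^+)<0$, so the composed map has a stable cycle.

(b) Let $a=a_\infty+\nu\delta^{-n}$ with $n_1\le n<m$ and $-\rho\le\nu\le-\rho/\delta$. By (U3) and Eq.~(\ref{blocks}) at level $n$, all blocks of that level are uniformly close to $g_\nu$ if $n_1$ is large and $\eta_0$ is small. The stable cycle of $g_\nu$ survives.

(c) On the compact interval $[a_0,a_\infty-\rho\delta^{-n_1}]$ the stable cycle of $f_a$ survives, because $\varepsilon\le\eta_0$ is small.

This proves (iii).

\subsubsection{No protocol does better}

Let $I$ be the critical itinerary of $g$ or of $f_{a_\infty}$. It contains no zero and is not eventually periodic. Suppose that the critical itinerary of an analytic unimodal map $G$ differs from $I$. Then no periodic sequence of analytic maps close to $G$ gives the orbit of $0$ the itinerary $I$.

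To see this, assume first that $0$ is not periodic under $G$. Some iterate then has the wrong sign and is nonzero, which is an open condition. If $0$ is periodic, the composition over a common period contracts a small interval about $0$ into itself, and the orbit converges to a fixed point. By analyticity, the side of this point on which a late iterate lies determines the next side and all intermediate signs. The itinerary is then eventually periodic, so it is not $I$.

We apply this to two compact families. The first is $g_\nu$ with $\rho/\delta\le|\nu|\le\rho$, whose itineraries differ from that of $g$ by (U2). Take any periodic protocol, with the time origin at the start of the orbit under study. By (U3) and Eq.~(\ref{blocks}), there are $n_2$ and $\eta_1>0$, independent of the protocol, such that no end point satisfies
\[
\rho\delta^{-n-1}\le|a-a_\infty|\le\rho\delta^{-n}
\]
with $n\ge n_2$ and $\varepsilon\kappa^n\le\eta_1$. The second family is $f_a$ with $a\in[0,2]$ and $|a-a_\infty|\ge\rho\delta^{-n_2}$. It shows that for small $\varepsilon$ no end point lies in that range.

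An end point $a\ne a_\infty$ therefore obeys $|a-a_\infty|\le\rho\delta^{-n}$ for some $n$ with $\varepsilon\kappa^n>\eta_1$. Hence
\[
|a-a_\infty|\le\rho\,\kappa^{-n\gamma}\le\rho\,(\varepsilon/\eta_1)^\gamma .
\]
Larger $\varepsilon$ are covered by increasing $C$. This proves (i) and completes the proof of Result 3.

\section{Conclusions}
\label{conclusions}

For weak protocols, a per-$p$ orbit of the QM has $\gcd(p,k)$ copies, and their bifurcation points can be placed independently. A PDB persists when $k/\gcd(p,k)$ is odd. When this number is even, any resonant Fourier component of the protocol turns it into a saddle-node bifurcation in at least one copy.

The largest displacement of the end of a cascade by a periodic protocol of amplitude $\varepsilon$ is of exact order $\varepsilon^\gamma$, with $\gamma=\ln\delta/\ln\kappa$ the same for all cascades. It is reached by repeatedly appending to a protocol its own negative. For the main cascade, the alternating protocol of Ref.~\cite{silva} is the first step of this construction. The stable interval gained exceeds that gained by a constant parameter change of the same size by a factor of order $\varepsilon^{\gamma-1}$, which diverges as $\varepsilon\to0$.

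These results have three limits. The constants in Result 3 are not explicit. As in Ref.~\cite{silva}, the stable orbit belongs to one copy and may coexist with chaotic motion in others. Finally, the upper bound concerns the ends of the cascades, and it does not exclude further periodic windows beyond them.

\end{document}
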